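# The exact regularity threshold for slightly supercritical SQG-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t\theta+u\cdot\nabla\theta+\Lambda^\beta\theta=f$ on $\mathbb R^2$, where $0<\beta<2$, $u=\nabla^\perp\Lambda^{\beta-2}M(D)\theta$, and $M$ is a Mikhlin symbol dominated by a nondecreasing function $m$. If $\int^\infty\frac{dr}{r\,m(r)}=\infty$, every distributional solution in $L^2_tH^{\beta/2}_x$ with smooth force is smooth. If the integral converges, some equation in the same class has a discontinuous solution with smooth force. We also prove eventual regularity with an explicit time, and existence for data below $L^{4/3}$.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$ and $0<\beta<2$. On $\mathbb R^2$ consider
$$\partial_t\theta+u\cdot\nabla\theta+\Lambda^\beta\theta=f,\qquad u=T\theta:=\nabla^\perp\Lambda^{\beta-2}M(D)\theta. \tag{1}$$
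A *majorant* is a function $m:(0,\infty)\to(0,\infty)$ such that, for some $\alpha\in(0,1)$,
$$m(r)\ \text{is nondecreasing},\qquad r^{-\alpha}m(r)\ \text{is nonincreasing}. \tag{2}$$
We write $M\in\mathcal S(m)$ if $M\in C^5(\mathbb R^2\setminus\{0\})$, $M(-\xi)=\overline{M(\xi)}$, and for some $A$
$$|\nabla^kM(\xi)|\le A|\xi|^{-k}m(|\xi|),\qquad 0\le k\le5. \tag{3}$$
The case $M\equiv1$ is critical. The surface quasi-geostrophic (SQG) equation is the case $M=|\xi|^{1-\beta}$.

### Previous results

Lazar and Xue [LX, Theorem 2.2] take $\beta\le1$, $f=0$, data in $L^1\cap L^2$, and a radial nondecreasing Mikhlin symbol $M=m_0(|\xi|)$ with $rm_0'\le\alpha m_0$ for $r\ge b_1$. Such a symbol lies in $\mathcal S(m)$ with $m(r)=m_0(\max\{r,b_1\})$. For solutions *obtained by vanishing viscosity* they prove:

* smoothness for $t>0$, if $m_0(r)\lesssim\log r$ at infinity;
* eventual smoothness, if $rm_0'\le\alpha m_0$ for *all* $r>0$. Their Remark 2 leaves open whether $r\ge b_1$ suffices.

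For critical SQG, regularity is due to Caffarelli–Vasseur [CV] and Kiselev–Nazarov–Volberg [KNV]. In that case energy-class solutions are known to be renormalized; see [Y, Remark 2.2].

For smooth data, global regularity is known for $M\equiv1$ and $\beta<2$ [MX1], and for $\beta\le1$ and radial $M$ of roughly logarithmic growth [DKV, XZ]; see also [Ch]. Dabkowski, Kiselev, Silvestre and Vicol [DKSV] weaken the dissipation instead. They prove global regularity for smooth data under an integral condition analogous to (O) below, and show that it is sharp for the Burgers equation. Weak solutions with weakened dissipation are treated in [MX2].

For incompressible drifts, Silvestre, Vicol and Zlatoš [SVZ] proved loss of continuity for *passive* scalars with a power-supercritical drift. I know of no earlier result showing that the logarithmic threshold is sharp for incompressible *active* scalars.

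### New results

A *weak solution* on an open interval $I$ is any distributional solution in $L^2_{\rm loc}(I;H^{\beta/2})$. No energy inequality or approximation scheme is assumed. An *entropy solution* also satisfies the local convex entropy inequalities. Section 2 gives the precise definitions. *Smooth* solutions and forces are those in $C^\infty(I;H^\infty)$, where $H^\infty=\bigcap_sH^s$. Throughout, $f$ is smooth.

**Theorem 1 (exact threshold).** *Let $0<\beta<2$, let $m$ be a majorant, and consider the condition*
$$\int_1^\infty\frac{dr}{r\,m(r)}=\infty. \tag{O}$$

*(a) If (O) holds, then for every $M\in\mathcal S(m)$ every weak solution of (1) is smooth.*

*(b) If (O) fails, there are $M\in\mathcal S(m)$, a time-independent $f\in H^\infty$ vanishing near the origin, and a bounded stationary entropy solution of (1) that is discontinuous at the origin.*

Put
$$\Gamma(R)=\int_0^R\frac{dr}{r\,m(1/r)}\in(0,\infty].$$
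Condition (O) says that $\Gamma\equiv\infty$.

**Theorem 2 (eventual regularity).** *Let $0<\beta<2$, let $m$ be any majorant, let $M\in\mathcal S(m)$, and let $f=0$. There is $C_*=C_*(\alpha,\beta,A)$ such that an entropy solution on $(0,\infty)$ is smooth on $(C_*R^\beta,\infty)$ whenever*
$$R\,\Gamma(R)>C_*\|\theta\|_{L^\infty_tL^2_x}\qquad\text{or}\qquad\Gamma(R)>C_*\|\theta\|_{L^\infty_{t,x}}.$$

**Theorem 3 (existence).** *In the setting of Theorem 2, let $\theta_0\in L^p$, where either $p=2$, or $M$ is even and $\frac4{4-\alpha}<p<2$. There is an entropy solution on $(0,\infty)$ with $\|\theta(t)\|_p\le\|\theta_0\|_p$ and $\theta(t)\to\theta_0$ in $L^p$ as $t\to0$. The vanishing viscosity solutions of [LX, Theorem 2.2] are also entropy solutions.*

These results contain [LX, Theorem 2.2] and go further in four ways.

1. **The growth condition is necessary and sufficient** for the class $\mathcal S(m)$. It admits $m\sim\log r\,\log\log r$ and excludes $m\sim(\log r)^{1+\varepsilon}$. It even admits $m(r_k)\ge r_k^{\alpha/2}$ along a sequence $r_k\to\infty$: alternate power growth with long plateaus.

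2. **Regularity is unconditional.** It holds for every weak solution, for all $\beta\in(0,2)$, and without radial symmetry or monotonicity of $M$.

3. **The question in [LX, Remark 2] has a positive answer**, because $R\Gamma(R)\to\infty$ as $R\to\infty$. Moreover, for $\alpha\le\frac12$ we may use $C_*(\frac12,\beta,A)$, and $\Gamma(R)\ge R^\alpha/(\alpha m(1))$ for $R\le1$. So for small $\alpha$ the regularization time is at most $C_*\big(C_*\alpha\,m(1)\|\theta_0\|_2\big)^{\beta/(1+\alpha)}$. This tends to $0$ with $\alpha$ also for $\beta\ge1$, which [LX] excludes.

4. **The data may be rougher.** For critical SQG and its logarithmic modifications, $\alpha$ can be taken arbitrarily small. Thus every $\theta_0\in L^p$, $1<p\le2$, generates a solution that is smooth for $t>0$. The $L^p$ theory of Marchand [Ma] requires $p\ge4/3$.

The example in Theorem 1(b) uses a force and a symbol tailored to the solution. It does not decide global regularity for the unforced equation with radial $M$ when (O) fails. No uniqueness is claimed.

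### Ideas and credit

The proof of (a) turns the modulus of continuity method of [KNV] into an integral argument, using Kruzhkov's doubling of variables [Kr]. It therefore applies directly to weak solutions. Time-dependent moduli, and the absorption of the near-field velocity by the dissipation, come from Kiselev [Ki]. The near/far splitting comes from Constantin–Vicol [CoV], and the regularized distance from Coti Zelati–Vicol [CZV]. Condition (O) enters a second time to make a DiPerna–Lions commutator [DL] vanish along a subsequence of scales. In (b) we build the solution first and the operator afterwards, in the spirit of Tao [T].

## 2. Weak and entropy solutions

Write $V=H^{\beta/2}(\mathbb R^2)$, $\delta_hv=v(\cdot+h)-v$, and
$$\mathcal E(v,g)=\int\Lambda^{\beta/2}v\,\Lambda^{\beta/2}g=\frac12\iint\nu(z)\,\delta_zv\,\delta_zg\,dx\,dz,\qquad\nu(z)=c_\beta|z|^{-2-\beta}.$$
Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. Put $\chi_L=\chi(\cdot/L)$, $S_j=\chi_{2^j}(D)$ and $\Delta_j=S_j-S_{j-1}$.

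Since $|\xi|^{\beta-1}\in L^2_{\rm loc}$, the operator $TS_j$ maps $L^2$ into every $W^{k,\infty}$. Splitting the Fourier integral at $|\xi|=1$ gives
$$|\langle Tv,g\rangle|\le C\|v\|_V\big(\|g\|_{L^1}+\|g\|_{H^{s_0}}\big),\qquad s_0=(\alpha+\tfrac\beta2-1)_+<\tfrac\beta2. \tag{4}$$
In particular, $u\theta$ is a tempered distribution when $\theta\in V$.

By (3), the $l$-th derivatives of the kernel of $T\Delta_j$ are bounded by $C2^{j(1+\beta+l)}m(2^j)(1+2^j|z|)^{-5}$. Sum over $j\le n$, using (2) and $2+\beta+\alpha<5$. The kernel $K_n\in L^2\cap L^\infty$ of $TS_n$ then satisfies
$$|\nabla^lK_n(z)|\le C(\alpha,\beta,A)\,|z|^{-1-\beta-l}m(1/|z|),\qquad l=0,1. \tag{5}$$

An *entropy* is a $C^\infty$ function $\Phi(t,x,a)$ that is convex in $a$, vanishes for $(t,x)$ outside a compact subset of $I\times\mathbb R^2$, and is such that $\Phi_a$ and all its derivatives are bounded. For $\theta,\vartheta\in L^2_{\rm loc}(I;V)$ set
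$$\mathcal D_\Phi(\theta,\vartheta,f)=\int_I\Big[\int(\Phi_t+f\Phi_a)\,dx+\langle T\vartheta,\nabla_x\Phi\rangle-\mathcal E(\theta,\Phi_a)\Big]dt.$$
The partial derivatives of $\Phi$ are evaluated at $(t,x,\theta(t,x))$. These compositions have compact support and $V$-norm at most $C(1+\|\theta\|_V)$, so all terms are defined.

**Definition.** A function $\theta\in L^2_{\rm loc}(I;V)$ is a *weak solution* if $\mathcal D_\Phi(\theta,\theta,f)=0$ whenever $\Phi=a\varphi(t,x)$ with $\varphi\in C_c^\infty$. It is an *entropy solution* if $\mathcal D_\Phi(\theta,\theta,f)\ge0$ for every entropy $\Phi$.

If $\theta,\vartheta\in L^2_{\rm loc}(I;H^2)$ and $\partial_t\theta+T\vartheta\cdot\nabla\theta+\Lambda^\beta\theta=f+r$ with $r\in L^1_{\rm loc}$, the chain rule gives
$$\mathcal D_\Phi(\theta,\vartheta,f)=-\iint r\,\Phi_a. \tag{6}$$

**Lemma 4.** *Let $J\Subset I$ contain the time support of $\Phi$. Suppose $\theta^n,\vartheta^n\rightharpoonup\theta$ in $L^2(J;V)$, $\theta^n\to\theta$ in $L^2(J;L^2_{\rm loc})$, and $f^n\to f$ in $L^2(J;L^2)$. Then*
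$$\limsup\mathcal D_\Phi(\theta^n,\vartheta^n,f^n)\le\mathcal D_\Phi(\theta,\theta,f).$$

*Proof.* We may assume $\theta^n\to\theta$ a.e. The first term of $\mathcal D_\Phi$ converges. The functions $(\nabla_x\Phi)(t,x,\theta^n)$ have a common compact support, converge in $L^2_{t,x}$, and are bounded in $L^2_tV$. Hence they converge in $L^2_t(L^1\cap H^{s_0})$, and the second term converges by (4).

In the double integral for $\mathcal E(\theta^n,\Phi_a)$, write the increment of $\Phi_a$ as
$$[\Phi_a(x,\theta^n(x))-\Phi_a(x,\theta^n(y))]+[\Phi_a(x,\theta^n(y))-\Phi_a(y,\theta^n(y))].$$
The first bracket times $\theta^n(x)-\theta^n(y)$ is nonnegative, so Fatou's lemma applies. The second is dominated by $C\min\{1,|x-y|\}(1_K(x)+1_K(y))$ with $K$ compact. It therefore converges strongly in $L^2(\nu(x-y)\,dx\,dy\,dt)$, a space in which $\theta^n(x)-\theta^n(y)$ converges weakly. ∎

## 3. Entropy inequalities and boundedness

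**Proposition 5.** *Under (O), every weak solution is an entropy solution.*

*Proof.* Fix $J\Subset I$. All norms in this proof are over $J\times\mathbb R^2$. Let $v_j=S_{j+3}u$, let $\phi_j$ be the kernel of $S_j$, and let $P_k$ be the Fourier projection onto $2^{k-2}\le|\xi|\le2^{k+2}$. Applying $S_j$ to (1) gives
$$\partial_tS_j\theta+v_j\cdot\nabla S_j\theta+\Lambda^\beta S_j\theta=S_jf+r_j,$$
where, by the Fourier supports,
$$r_j=\int\nabla\phi_j(z)\cdot\big(v_j(x)-v_j(x-z)\big)\theta(x-z)\,dz-\sum_{k\ge j+4}\operatorname{div}S_j(\Delta_ku\,P_k\theta). \tag{7}$$
Since $\operatorname{div}v_j=0$, we may replace $\theta(x-z)$ by $\theta(x-z)-\theta(x)$ in the integral. Put $\iota=\min\{\beta,2-\beta,1-\alpha\}$ and
$$e_j=\int_J\int\min\{2^{-j}|\xi|,\,2^j/|\xi|\}^\iota\,|\xi|^\beta|\hat\theta|^2\,d\xi\,dt.$$
Then $\sum_je_j<\infty$. By Plancherel and (2),
$$\|\nabla v_j\|_2\le Cm(2^j)2^{j\beta/2}e_j^{1/2},\qquad\|\delta_z\theta\|_2\le C(1+2^j|z|)2^{-j\beta/2}e_j^{1/2}.$$
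So the integral in (7) has $L^1$ norm at most $Cm(2^j)e_j$. The sum has $L^1$ norm at most
$$C2^j\sum_{k\ge j+4}2^{k(\beta-1)}m(2^k)\|P_k\theta\|_2^2\le Cm(2^j)\sum_{k\ge j+4}2^{(j-k)(1-\alpha)}2^{k\beta}\|P_k\theta\|_2^2\le Cm(2^j)e_j.$$
Condition (O) means $\sum_{j\ge0}1/m(2^j)=\infty$. Since $\sum e_j<\infty$, we get $\liminf_{j\to\infty}m(2^j)e_j=0$. Thus $r_j\to0$ in $L^1$ along a subsequence. Conclude by (6) and Lemma 4. ∎

The next proof is the De Giorgi iteration of [CV].

**Proposition 6.** *An entropy solution lies in $L^\infty_{\rm loc}(I;L^2\cap L^\infty)$. If $f=0$ and $I=(0,\infty)$, then $\|\theta(t)\|_\infty\le C_\beta t^{-1/\beta}\|\theta\|_{L^\infty_tL^2_x}$ for a.e. $t$.*

*Proof.* Call $\eta\in C^\infty(\mathbb R)$ *admissible* if it is convex, vanishes on $(-\infty,0]$, and $\eta''$ has compact support. Use $\Phi=\zeta(t)\chi_L(x)\eta(\pm a-k(t))$, with $0\le\zeta\in C_c^\infty$ and $0\le k\in C^\infty$.

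Let $L\to\infty$. The transport term tends to zero by (4). For the $L^1$ norm there, note that
$$\|\eta\nabla\chi_L\|_1\le C\|\nabla\chi\|_2\|\theta\|_{L^2(|x|>L)}.$$
Next let $\eta'\to(\cdot)_+$ with $0\le\eta''\le1$. For $w=(\pm\theta-k)_+$ we have $\mathcal E(\pm\theta,w)\ge\mathcal E(w,w)$, so in distributions
$$\frac12\frac d{dt}\|w\|_2^2+\mathcal E(w,w)\le\int(\pm f-k')w.$$
The choice $k=0$ gives $\theta\in L^\infty_{\rm loc}L^2$.

Now work on $(t_0,t_1)\Subset I$ with $0<\tau<t_1-t_0$. Let $w_n$ correspond to $k=(t-t_0)\sup|f|+\lambda(1-2^{-n})$. Let $U_n$ be the essential supremum of $\|w_n\|_2^2$ over $t>\tau_n:=t_0+\tau(1-2^{-n})$. The norms $\|w_n\|_2$ are essentially nonincreasing. Also $\mathcal E(w_n,w_n)\le C2^n\tau^{-1}U_n$ on a subset of $(\tau_n,\tau_{n+1})$ of positive measure. At such times, the embedding $\dot H^{\beta/2}\subset L^{4/(2-\beta)}$ and the Hölder and Chebyshev inequalities give
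$$U_{n+1}\le C2^n\tau^{-1}U_n\,(4^{n+1}\lambda^{-2}U_n)^{\beta/2}.$$
Hence $U_n\to0$ if $\lambda=C_\beta\tau^{-1/\beta}\|\theta\|_{L^\infty(t_0,t_1;L^2)}$. This proves both assertions. ∎

## 4. A modulus of continuity for entropy solutions

In this section $\theta$ is an entropy solution, $J=(t_0,t_1)\Subset I$, and $|\theta|\le B$ on $J\times\mathbb R^2$ with $B>0$.

**Lemma 7 (two-point inequality).** *Let $W(t,h)\in C^\infty(\bar J\times\mathbb R^2)$ satisfy $\inf W>0$, and $W\ge2B$ for $|h|\ge R$. Let $\eta$ be admissible and $G_h=\eta'(\delta_h\theta-W(t,h))$. Then, in distributions on $J$,*
$$\frac d{dt}\iint\eta(\delta_h\theta-W)\,dx\,dh\le-\int_{|h|\le R}\Xi(t,h)\,dh,$$
*where*
$$\Xi=\mathcal E(\delta_h\theta,G_h)+\nabla_hW\cdot\langle T\delta_h\theta,G_h\rangle+\int(W_t-\delta_hf)G_h\,dx.$$

*Proof.* Let $0\le\zeta\in C_c^\infty(J)$ and let $\varrho_\epsilon\ge0$ be a mollifier in time. Consider
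$$\zeta(t)\varrho_\epsilon(t-s)\chi_R(x-y)\,\eta\big(a-b-W(t,x-y)\big).$$
For fixed $(s,y)$ and $b=\theta(s,y)$, this is an entropy in $(t,x,a)$. For fixed $(t,x)$ and $a=\theta(t,x)$, it is an entropy in $(s,y,b)$. When $|a|,|b|\le B$, both $\eta$ and $\eta'$ vanish for $|x-y|\ge R$. So $\chi_R$ drops out of the resulting inequalities.

Put $h=x-y$, $v=\theta(t,\cdot+h)-\theta(s,\cdot)$ and $G=\eta'(v-W(t,h))$. Since $\inf W>0$ and $\theta\in L^\infty(J;L^2)$, the set $\{G\ne0\}$ has uniformly bounded measure. Hence $\|G\|_1+\|\eta(v-W)\|_1\le C$. Also $\|G\|_V\le C\|v\|_V$.

Integrate the first family of entropy inequalities against $\chi_L(y)\,dy\,ds$, and the second against $\chi_L(x)\,dx\,dt$. In each, change the frozen space variable to $h$. The bounds on $G$ allow us to let $L\to\infty$. Now add the two inequalities. The terms containing $\varrho_\epsilon'$ cancel. By translation invariance of $T$ and $\mathcal E$, the result is
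$$\iiint_{|h|\le R}\varrho_\epsilon(t-s)\Big[\zeta'(t)\int\eta(v-W)\,dy-\zeta(t)\,\tilde\Xi\Big]dh\,ds\,dt\ge0,$$
where
$$\tilde\Xi=\mathcal E(v,G)+\nabla_hW\cdot\langle Tv,G\rangle+\int\big(W_t-f(t,y+h)+f(s,y)\big)G\,dy.$$
As the shift $s-t$ tends to $0$, we have $v\to\delta_h\theta$ strongly in $L^2_tV$. Also $G\to G_h$ strongly in $L^2_t(L^1\cap H^{s_0})$ and weakly in $L^2_tV$. All bounds are uniform in $h$, so we may let $\epsilon\to0$. ∎

**Proposition 8.** *Let $\sigma=(1+\alpha)/2$. There is $\kappa=\kappa(\alpha,\beta,A)>0$ such that, if*
$$\kappa\,\Gamma(R)>4B\qquad\text{and}\qquad R^{1+\beta}\|\nabla f\|_{L^\infty(J\times\mathbb R^2)}\le\kappa B,$$
*then $\theta\in L^\infty\big((t_0+R^\beta/(\beta\kappa),\,t_1);C^\sigma\big)$.*

*Proof.* In this proof $C$ and $c_1$ depend only on $\alpha,\beta,A$. We will choose $N\ge4$ large, and then $\kappa$ small.

**Step 1: the modulus.** Choose $r_0<R$ with $\kappa\int_{r_0}^R\frac{dr}{r\,m(1/r)}\ge4B$. Define
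$$g(r)=\frac{(r/r_0)^\sigma}{m(1/r_0)}\quad(r\le r_0),\qquad g(r)=\frac1{m(1/r)}\quad(r\ge r_0),\qquad\omega_0(r)=\kappa\int_0^rg(s)\frac{ds}s.$$
By (2), $g(r)\le1/m(1/r)$, and $r^{-\sigma}g(r)$ is nonincreasing. The second property gives $\kappa g\le\sigma\omega_0$.

Let $\omega(r)$ be the average of $\omega_0(sr)$ against a probability density in $C_c^\infty((\frac12,1))$. Then $\omega\in C^\infty(0,\infty)$, the quotient $\omega(r)/r^\sigma$ is bounded, $\omega(R)\ge2B$, and
$$0\le r\omega'(r)\le\min\Big\{\sigma\omega(r),\ \frac\kappa{m(1/r)}\Big\}. \tag{8}$$

Let $d:\bar J\to(0,R]$ be any $C^\infty$ function with $d=R$ near $t_0$ and $|d'|\le\kappa d^{1-\beta}$. Set
$$\rho=(|h|^2+d(t)^2)^{1/2},\qquad W(t,h)=\omega(\rho),\qquad E(t)=\iint(\delta_h\theta-W)_+\,dx\,dh.$$
Then $E$ is bounded and vanishes near $t_0$. We claim that for admissible $\eta$ with $\eta'\le1$,
$$\Xi(t,h)\ge-C_dE(t)\qquad(|h|\le R), \tag{9}$$
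where $C_d$ is independent of $t$, $h$ and $\eta$.

**Step 2: the near field.** Fix $t$ and $h$. Write
$$v=\delta_h\theta,\qquad G=G_h,\qquad\ell=N\rho,\qquad k=\nabla_hW\cdot K_n.$$
Define $b(z)=\int G(x)\big(v(x)-v(x-z)\big)dx$. By convexity,
$$b(z)\ge\int\big[\eta(v(x)-W)-\eta(v(x-z)-W)\big]dx=0.$$
Moreover $\mathcal E(v,G)=\int\nu b$. Therefore
$$\mathcal E(v,G)+\int G\,(k*v)=\int\chi_\ell(\nu-k)\,b\,dz+\lambda\int Gv+\int G\,(q*v), \tag{10}$$
where
$$\lambda=\int(1-\chi_\ell)\nu+\int\chi_\ell k,\qquad q=(1-\chi_\ell)(k-\nu).$$
For $|z|\le2\ell$, the bounds (2), (5) and (8) give
$$|k(z)|/\nu(z)\le C\omega'(\rho)\,|z|\,m(1/|z|)\le CN\kappa.$$
So the first term on the right of (10) is nonnegative when $N\kappa$ is small.

By scaling, $\int(1-\chi_\ell)\nu=2c_1\ell^{-\beta}$ with $c_1>0$. By Plancherel,
$$\Big|\int\chi_\ell k\Big|\le C\omega'(\rho)\ell^{1-\beta}m(1/\ell)\le CN\kappa\,\ell^{-\beta}.$$
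Hence $\lambda\ge c_1\ell^{-\beta}$ when $N\kappa$ is small.

**Step 3: the far field.** We have $\nabla q\in L^1$ and $q=O(|z|^{-1-\beta})$, so $\int\delta_hq=0$. Thus
$$q*v(x)=\int\delta_hq(z)\big(\theta(x-z)-\theta(x)\big)dz.$$
The function $\delta_hq$ is supported in $|z|\ge\ell/2$, where
$$|\delta_hq(z)|\le C\rho\big(|z|^{-3-\beta}+\omega'(\rho)|z|^{-2-\beta}m(1/|z|)\big).$$
On that set $|\delta_z\theta(x)|\le2\omega(|z|)+Q(x,z)$, where $Q=(|\delta_z\theta|-W(t,z))_+$. By symmetry, $\iint Q=2E$. Since $\rho\ge\min d>0$, we obtain
$$|q*v(x)|\le C\rho\int_{\ell/2}^\infty\frac{\omega(r)}{r^{2+\beta}}dr+C\rho\,\omega'(\rho)\int_\rho^\infty\frac{m(1/r)\omega(r)}{r^{1+\beta}}dr+C_d\int Q(x,z)\,dz.$$
For $r\ge\rho$, (8) and the monotonicity of $m$ imply
$$\omega(r)\le(r/\rho)^\sigma W,\qquad m(1/r)\omega(r)\le m(1/\rho)W+\kappa\log(r/\rho).$$
Inserting these bounds and using (8) again,
$$|q*v(x)|\le C\big(N^{\sigma-1}\ell^{-\beta}+\kappa\rho^{-\beta}\big)W+C_d\int Q(x,z)\,dz.$$

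**Step 4: conclusion.** Since $d\le\rho$ and $\beta<2$,
$$|W_t|\le\kappa\,\omega'(\rho)\,d^{2-\beta}/\rho\le\kappa\rho^{-\beta}W.$$
Since $\rho\le2R$, (8) gives $W\ge B\rho/R$. Hence $|\delta_hf|\le4\kappa\rho^{-\beta}W$. Finally, $v>W$ wherever $G>0$. Combining these estimates in (10) and letting $n\to\infty$ by (4), we get
$$\Xi\ge\big[(c_1-CN^{\sigma-1})N^{-\beta}-C\kappa\big]\rho^{-\beta}W\int G\,dx-C_dE.$$
Choose $N$ with $CN^{\sigma-1}\le c_1/2$. Then choose $\kappa$ so small that Step 2 applies and the bracket is nonnegative. This proves (9).

Apply Lemma 7 and let $\eta\to(\cdot)_+$. We obtain $E'\le\pi R^2C_dE$, so $E=0$. Thus $|\delta_h\theta|\le\omega(\rho)$ a.e. For any $t_2>t_0+R^\beta/(\beta\kappa)$, the function $d$ can be chosen arbitrarily small on $[t_2,t_1]$. Hence $|\delta_h\theta|\le\omega(|h|)$ a.e. for these times. ∎

## 5. Smoothness

The next criterion is of the type proved in [CW, FV]. We include a proof for our class of equations.

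**Proposition 9.** *A weak solution in $L^\infty_{\rm loc}(I;L^2\cap C^\sigma)$, with $\alpha<\sigma<1$, is smooth.*

*Proof.* Work on compact subintervals, and put $\gamma=\max\{\alpha+\beta-\sigma,\beta/2\}<\beta$. With $v_j=S_{j+3}u$, the dyadic kernel bounds give, for $j\ge0$,
$$\|\Delta_ju\|_\infty\le C2^{j(\gamma-1)},\qquad\|\nabla v_j\|_\infty\le C2^{j\gamma}.$$
As in (7),
$$(\partial_t+v_j\cdot\nabla+\Lambda^\beta)\Delta_j\theta=\Delta_jf+R_j,\qquad R_j=[v_j\cdot\nabla,\Delta_j]\theta-\sum_{k\ge j+4}\operatorname{div}\Delta_j(\Delta_ku\,P_k\theta).$$
Split $\theta=S_{j-4}\theta+\theta'$. By the integral formula in (7), the commutator applied to $\theta'$ has $L^2$ norm at most $C2^{j\gamma}\|\theta'\|_2$. Applied to $S_{j-4}\theta$, it equals
$$-\Delta_j\big((S_{j+3}u-S_{j-4}u)\cdot\nabla S_{j-4}\theta\big).$$
This has $L^2$ norm at most $C2^{j(\alpha+\beta-1)}\|\theta'\|_2\,2^{j(1-\sigma)}$. Therefore
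$$\|R_j\|_2\le C2^{j\gamma}\|\theta'\|_2+C2^j\sum_{k\ge j+4}2^{k(\gamma-1)}\|P_k\theta\|_2.$$

Suppose $\theta\in L^2_{\rm loc}H^s$ with $s\ge\beta/2$. Since $s>\gamma-1$, we get $\|R_j\|_{L^2_{t,x}}\le C2^{j(\gamma-s)}$. For $\zeta\in C_c^\infty(I)$, the energy estimate for $\zeta\Delta_j\theta$ gives
$$2^{j\beta/2}\|\zeta\Delta_j\theta\|_{L^\infty_tL^2_x}+2^{j\beta}\|\zeta\Delta_j\theta\|_{L^2_{t,x}}\le C2^{j(\gamma-s)}.$$
Thus $\theta\in L^2_{\rm loc}H^{s+(\beta-\gamma)/2}$. By iteration, $\theta\in L^\infty_{\rm loc}H^s$ for every $s$. The map $(v,g)\mapsto Tv\cdot\nabla g$ is continuous on $H^\infty$, so (1) gives all time derivatives. ∎

**Proof of Theorem 1(a).** By Propositions 5 and 6, $\theta$ is an entropy solution that is bounded on each $J\Subset I$. Since $\Gamma\equiv\infty$, Proposition 8 applies for every sufficiently small $R$. Hence $\theta\in L^\infty_{\rm loc}C^\sigma$, and Proposition 9 applies. ∎

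**Proof of Theorem 2.** Under the first hypothesis take $t_0=R^\beta$ and $B=C_\beta R^{-1}\|\theta\|_{L^\infty_tL^2_x}$, as Proposition 6 allows. Under the second take $t_0=R^\beta$ and $B=\|\theta\|_{L^\infty_{t,x}}$. Apply Propositions 8 and 9 with arbitrary $t_1$. ∎

## 6. Sharpness: proof of Theorem 1(b)

The idea is to let fluid carrying two different values of $\theta$ reach the origin. Diffusion changes these values by about $1/m(2^j)$ in the $j$-th dyadic annulus. The total change is finite precisely when (O) fails.

Write $x=r(\cos\phi,\sin\phi)$ and $r=e^{-\tau}$. The notation $F=\mathcal O(w)$ means that $F$ *and each of its derivatives in $(\tau,\phi)$* is $O(w(\tau))$ as $\tau\to\infty$.

We use one Fourier estimate. Let $c\ge0$, and let $\mu\equiv1$ or $\mu=m$. If $v$ is supported in $|x|\le2$ and $|\nabla^kv|\le C_k|x|^{c-k}\mu(1/|x|)$ for $x\neq0$ and all $k\ge0$, then
$$|\nabla^k\hat v(\xi)|\le C_k'\langle\xi\rangle^{-2-c-k}\mu(\langle\xi\rangle). \tag{11}$$
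Each $C_k'$ is controlled linearly by finitely many $C_i$. Indeed, a smooth dyadic piece at scale $r$ contributes at most $Cr^{2+c+k}\mu(1/r)(1+r|\xi|)^{-n}$ for any $n$, and we sum using (2).

### Step 1: a regular substitute for $1/m$

Since (O) fails, $\int_0^\infty ds/m(e^s)<\infty$. For $\tau\ge1$ put
$$\varepsilon(\tau)=\int_0^\infty\frac s{(\tau+s)^2}\,\frac{ds}{m(e^s)},\qquad\Omega(\tau)=\int_\tau^\infty\varepsilon=\int_0^\infty\frac s{\tau+s}\,\frac{ds}{m(e^s)}.$$
Then $\Omega(\tau)\to0$. Directly from the formula and the monotonicity of $m$,
$$\frac1{\varepsilon(\tau)}\le C\min\{m(e^\tau),\tau^2\},\qquad\varepsilon\le\frac C\tau,\qquad|\varepsilon^{(k)}|\le\frac{C_k\varepsilon}{\tau^k},\qquad\frac{\varepsilon(\tau)}{\varepsilon(\tau+t)}\le(1+t)^2\quad(t\ge0). \tag{12}$$

### Step 2: the scalar

Let $g(\phi)$ be smooth, even and $2\pi$-periodic, with $g=1$ on $[0,\frac\pi4]$, $g=0$ on $[\frac\pi3,\pi]$, and
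$$g'=-c\exp\Big(-\frac1{(\phi-\pi/4)(\pi/3-\phi)}\Big)\quad\text{on }(\tfrac\pi4,\tfrac\pi3).$$
Let $Z(\phi)=\exp\big(-1/(\cos^2\phi-\cos^2\frac\pi8)\big)$ where $\cos^2\phi>\cos^2\frac\pi8$, and $Z=0$ elsewhere. For all $k$ and all $\delta\in(0,1)$,
$$|Z^{(k)}|\le C_{k,\delta}Z^{1-\delta},\qquad|g^{(k+1)}|\le C_{k,\delta}|g'|^{1-\delta}. \tag{13}$$
Put $D=(Z+\tau^{-1/2})^{-1}$. Since $Z^{1-\delta}\le\tau^{\delta/2}/D$, (13) gives $|\partial_\tau^i\partial_\phi^jD|\le C\tau^{\delta-i}D$ for every $\delta>0$. In particular,
$$D=\mathcal O(\tau^{3/4}),\qquad\partial_\tau D=\mathcal O(\tau^{-1/4}). \tag{14}$$

Let $\zeta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
$$\theta=\theta^\sharp+\zeta(\tau-\tau_0)\,\theta^\flat,\qquad\theta^\sharp=g(\phi)e^{-x_1},$$
$$\theta^\flat=(2g-1)\,\Omega-\varepsilon\int_0^\phi D(\tau,\phi')\sin\phi'\,d\phi'.$$
The integrand is odd and periodic, so $\theta^\flat$ is periodic. By (12) and (14), $\theta^\flat=\mathcal O(\Omega+\tau^{-1/4})$.

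Thus $\theta$ is bounded, smooth away from $0$, and exponentially decaying. Also $\theta\to g(\phi)$ uniformly as $r\to0$, so $\theta$ is discontinuous at $0$. By (11),
$$|\nabla^k\hat\theta|\le C_k\langle\xi\rangle^{-2-k}. \tag{15}$$
In particular $\theta\in V$.

We claim that for large $\tau_0$,
$$|\hat\theta(\xi)|\ge c\langle\xi\rangle^{-2}\quad\text{for all }\xi. \tag{16}$$
By (11), $\sup\langle\xi\rangle^2|\hat\theta-\hat\theta^\sharp|\to0$ as $\tau_0\to\infty$. So it suffices to treat $\theta^\sharp$.

Put $z=1+i\xi_1$. The Fourier transform of $e^{-x_1}1_{\{|x_2|<\sqrt v\,x_1\}}$ is $2\sqrt v/(z^2+v\xi_2^2)$. Superposing these sectors gives
$$\hat\theta^\sharp(\xi)=\int_1^3\frac{p(v)\,dv}{z^2+v\xi_2^2},\qquad p(v)=-2\sqrt v\,\frac d{dv}g(\arctan\sqrt v).$$
The function $p$ is smooth, supported in $[1,3]$, and positive on $(1,3)$.

The function $S(y)=\int p(v)(y+v)^{-1}dv$ extends continuously from the upper half-plane to its closure. Its imaginary part is negative in the open half-plane and, by the Plemelj formula, on $(-3,-1)$. At all other real points its integrand has one sign. So $S$ has no zeros there. Since $yS(y)\to\int p>0$ at infinity, $|S(y)|\ge c/(1+|y|)$. By conjugation the same bound holds in the lower half-plane. Hence
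$$|\hat\theta^\sharp|=\xi_2^{-2}\,|S(z^2/\xi_2^2)|\ge\frac c{\xi_2^2+|z|^2}.$$
This extends to $\xi_2=0$ by continuity and proves (16). Fix such a $\tau_0$.

### Step 3: the gradient of $\theta$

By (12) and (14), for large $\tau$,
$$\frac{\theta_\tau}\varepsilon=1-2g+\mathcal O(\tau^{-1/4}),\qquad-\frac{\theta_\phi}\varepsilon=-\lambda g'+D\sin\phi+\mathcal O(e^{-\tau/2}), \tag{17}$$
where $\lambda=(e^{-x_1}+2\Omega)/\varepsilon\le C\tau^2$. All derivatives of $\lambda$ are $O(\lambda)$.

Within angle $\pi/16$ of the axes $\phi=0,\pi$, the function $Z$ is bounded below. There
$$\theta_\phi/\varepsilon=\mathcal O(1),\qquad\theta_\tau/\varepsilon=\mp1+\mathcal O(\tau^{-1/4}). \tag{18}$$

On $\Sigma=[\frac\pi{64},\frac{63\pi}{64}]$ we have $\theta_\phi<0$ for large $\tau$, and
$$w:=-\frac\varepsilon{\theta_\phi}=\frac Z{\sin\phi}+\mathcal O(\tau^{-1/4}). \tag{19}$$
Outside $(\frac\pi4,\frac\pi3)$ this follows from (17), because $g'=0$ there. On $[\frac\pi4,\frac\pi3]$ we have $Z=0$ and
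$$1/w=\lambda|g'|+\tau^{1/2}\sin\phi+\mathcal O(e^{-\tau/2})\ge c\tau^{1/2}.$$
By (13), $\lambda|g^{(k+1)}|\le C\lambda^\delta(1+\lambda|g'|)$. So each derivative of $1/w$ is $O(\tau^\delta/w)$ for every $\delta>0$. This gives $w=\mathcal O(\tau^{-1/4})$ there, and proves (19).

### Step 4: the stream function

The rescaled functions $\theta(r\,\cdot)$, $r\le1$, are uniformly bounded on $\mathbb R^2$ and uniformly smooth on $\frac12\le|x|\le2$. Hence $\Lambda^\beta\theta=r^{-\beta}F$ with $F=\mathcal O(1)$. The equation $\nabla^\perp\psi\cdot\nabla\theta+\Lambda^\beta\theta=0$ becomes
$$L\psi:=\psi_\tau\theta_\phi-\psi_\phi\theta_\tau=r^{2-\beta}F. \tag{20}$$
We solve this linear equation for large $\tau$, with $\psi=\mathcal O(r^{2-\beta}/\varepsilon)$.

*Near the axes.* In the region of (18), divide (20) by $-\theta_\tau$ and integrate along characteristics, with zero data on $\phi=0$ and $\phi=\pi$. The coefficient $\theta_\phi/\theta_\tau$ is $\mathcal O(1)$, the source is $\mathcal O(r^{2-\beta}/\varepsilon)$, and $\phi$ ranges over a bounded interval. So the solution is $\mathcal O(r^{2-\beta}/\varepsilon)$.

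Multiply it by a cutoff in $\phi$ that equals $1$ within $\pi/32$ of the axes and is supported within $\pi/16$ of them. Call the product $\psi_1$. By (18),
$$F_1:=F-r^{\beta-2}L\psi_1=\mathcal O(1),$$
and $F_1=0$ within $\pi/32$ of the axes.

*Away from the axes.* It remains to solve $L\psi_2=r^{2-\beta}F_1$. We treat $0<\phi<\pi$; the other half is identical after reflection. On $\Sigma$ the equation reads
$$(\partial_\tau+b\,\partial_\phi)\psi_2=-H,\qquad b=\frac{w\theta_\tau}\varepsilon,\qquad H=\frac{r^{2-\beta}F_1w}\varepsilon=\mathcal O(r^{2-\beta}/\varepsilon).$$
Extend $H$ by zero to $\phi\in\mathbb R$. Keep $b$ unchanged on $[\frac\pi{32},\frac{31\pi}{32}]$, and use a cutoff in $\phi$ to interpolate it convexly to $\operatorname{sgn}(\phi-\frac\pi2)$ outside $\Sigma$. By (17) and (19), $b=b_0(\phi)+\mathcal O(\tau^{-1/4})$, where $b_0$ is smooth and
$$b_0<0\ \text{ for }\phi<\tfrac\pi8,\qquad b_0=0\ \text{ on }[\tfrac\pi8,\tfrac{7\pi}8],\qquad b_0>0\ \text{ for }\phi>\tfrac{7\pi}8.$$
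Let $\dot X(t)=b(\tau+t,X(t))$ with $X(0)=\phi$, and set
$$\psi_2(\tau,\phi)=\int_0^\infty H(\tau+t,X(t))\,dt.$$

To estimate the derivatives of $\psi_2$, fix $\delta>0$. Choose an open interval $U\supset[\frac\pi8,\frac{7\pi}8]$ on which $|b_0'|\le\delta/2$. Once $\tau+t$ exceeds some $\tau_\delta$, we have $|b_\phi|\le\delta$ in $U$. Outside $U$ the field $b$ then points away from $U$, with speed at least $c_\delta>0$. Also $b_\phi=0$ outside $\Sigma$. Every characteristic therefore spends a bounded time in the set $\{|b_\phi|>\delta\}$, and
$$\int_{t'}^{t''}|b_\phi(\tau+t,X(t))|\,dt\le C_\delta+\delta(t''-t').$$
Each derivative $y$ of $X$ in $(\tau,\phi)$ solves $\dot y=b_\phi y+P$, where $P$ is a polynomial with bounded coefficients in lower-order derivatives. By induction, $y=O(e^{\delta t})$ for every $\delta>0$, uniformly in $(\tau,\phi)$.

Since $2-\beta>0$, the last bound in (12) now gives $\psi_2=\mathcal O(r^{2-\beta}/\varepsilon)$, and $\psi_2$ solves the transport equation. For large $\tau$, characteristics starting outside $(\frac\pi{32},\frac{31\pi}{32})$ stay outside, so $\psi_2=0$ there. Thus the modification of $b$ has no effect, and the two halves join smoothly.

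Cut off $\psi_1+\psi_2$ to a small disc about the origin. Add a smooth bump supported in $\frac12<|x|<1$ to make the integral zero. The resulting $\psi$ solves (20) near the origin. By (12),
$$\hat\psi(0)=0,\qquad|\nabla^k\psi|\le C_kr^{2-\beta-k}\min\{m(1/r),\,1+\log^2r\}. \tag{21}$$

### Step 5: the symbol and the force

Define
$$M(\xi)=|\xi|^{2-\beta}\,\hat\psi(\xi)/\hat\theta(\xi).$$
Then $M(-\xi)=\overline{M(\xi)}$. For $|\xi|\ge1$, the bounds (11), (15), (16) and (21) give (3). For $|\xi|\le1$ we have $|\nabla^kM|\le C|\xi|^{3-\beta-k}$, because $\hat\psi(0)=0$. This also gives (3), since $m(|\xi|)\ge m(1)|\xi|^\alpha$ there. So $M\in\mathcal S(m)$ and $T\theta=\nabla^\perp\psi=:u$. By (21), $u\in L^2$.

For $x\ne0$ put $f=u\cdot\nabla\theta+\Lambda^\beta\theta$. This function vanishes near $0$. It lies in $H^\infty$, because $u$ has compact support and $\theta$ is a Schwartz function plus a bounded function of compact support.

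The chain rule gives $\mathcal D_\Phi(\theta,\theta,f)=0$ for every entropy that vanishes near $x=0$. For a general entropy, linearity then gives $\mathcal D_\Phi=\mathcal D_{\chi_s\Phi}$ for all $s\in(0,1)$. By (11), the functions $y\mapsto\chi(y)\Phi_a(t,sy,\theta(sy))$ are uniformly bounded in $V$. By scaling,
$$|\mathcal D_{\chi_s\Phi}|\le C\big(s^2+\|u\|_{L^2(|x|\le2s)}+s^{1-\beta/2}\big)\longrightarrow0\qquad(s\to0).$$
Hence $\mathcal D_\Phi=0$ for every entropy, and $\theta$ is a stationary entropy solution. ∎

## 7. Proof of Theorem 3

Mollify $\theta_0$ with a nonnegative mollifier, and solve
$$\partial_t\theta^n+TS_n\theta^n\cdot\nabla\theta^n+\Lambda^\beta\theta^n=0.$$
Since $TS_n:L^2\to W^{k,\infty}$ for all $k$, the usual energy method gives global smooth solutions. They obey the energy identity, and their $L^p$ norms are nonincreasing [CC]. For $\varphi\in C_c^\infty(\mathbb R^2)$ put
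$$N_n(t)=\langle TS_n\theta^n,\theta^n\nabla\varphi\rangle.$$

**The case $p=2$.** By (4), $|N_n|\le C\|\theta^n\|_V\|\theta^n\|_{H^{s_0}}$. Since $s_0<\beta/2$, interpolation bounds $N_n$ in $L^q(0,t_1)$ for some $q>1$ and every $t_1$. So the functions $t\mapsto\int\theta^n\varphi$ are equicontinuous.

A subsequence therefore converges weakly in $L^2$ at every time. By the $L^2_tV$ bound and Rellich's theorem, it converges strongly in $L^2_{\rm loc}$ of space-time. By Lemma 4 the limit $\theta$ is an entropy solution. It attains $\theta_0$ weakly, and then strongly because $\|\theta(t)\|_2\le\|\theta_0\|_2$.

**Vanishing viscosity.** The same compactness applies to the approximations $\theta^\epsilon$ of [LX], which have the extra term $\epsilon\Delta\theta^\epsilon$. By (6), convexity and the energy identity,
$$\mathcal D_\Phi(\theta^\epsilon,\theta^\epsilon,0)\ge\epsilon\iint\nabla_x\Phi_a\cdot\nabla\theta^\epsilon\ge-C\sqrt\epsilon.$$
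By Lemma 4 their limits are entropy solutions.

**The case $p<2$.** Put $a=2/p-1$, so that $L^p\subset\dot H^{-a}$. By interpolation and the energy identity, $y=\|\theta^n\|_2^2$ satisfies $y'\le-cy^{1+\beta/(2a)}$. Therefore, uniformly in $n$,
$$\|\theta^n(t)\|_2^2+\int_t^{2t}\|\theta^n\|_V^2\le Ct^{-2a/\beta},\qquad0<t\le1. \tag{22}$$
The argument for $p=2$ now gives an entropy solution on $(0,\infty)$. It remains to prove equicontinuity at $t=0$.

Let $s_1=(\alpha+\beta-2)/2\in(-1,\frac12)$. We claim that $|N_n|\le C_\varphi\|\theta^n\|_{H^{s_1}}^2$. For the contribution of $TS_0$ this is clear, because $TS_0:H^{s_1}\to W^{1,\infty}$. Since $M$ is even, $T'=T(S_n-S_0)$ is skew-adjoint. As in [Ma], its contribution is the commutator
$$\frac12\int\theta^n\big(\nabla\varphi\cdot T'\theta^n-T'\cdot(\theta^n\nabla\varphi)\big).$$
The symbol $\mathfrak t$ of $T'$ obeys $|\nabla\mathfrak t|\le C\langle\xi\rangle^{2s_1}$, uniformly in $n$. Peetre's inequality gives
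$$|\mathfrak t(\xi)-\mathfrak t(\xi')|\le C\langle\xi-\xi'\rangle^3\langle\xi\rangle^{s_1}\langle\xi'\rangle^{s_1}.$$
The claim follows from Young's inequality.

Put $s=\max\{s_1,-a\}$. Interpolating between $H^{-a}$ and $V$ and using (22),
$$\int_t^{2t}|N_n|\le Ct^{1-2(s+a)/\beta}.$$
The exponent is positive because $p>4/(4-\alpha)$. Summing dyadically, $\int_0^t|N_n|\to0$ as $t\to0$, uniformly in $n$. So $\theta(t)\rightharpoonup\theta_0$ in $L^p$. The bound $\|\theta(t)\|_p\le\|\theta_0\|_p$ and uniform convexity give strong convergence. ∎
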